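\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{\bf A short proof of global well-posedness for dissipative Korteweg-de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\noindent{\bf Abstract.}\, We give a short, self-contained proof of Vento's theorem that the equation $u_t+u_{xxx}+|D_x|^{2\alpha}u+uu_x=0$ is globally well-posed in $H^s(\R)$ for $s>-3/4$ if $0<\alpha\leq 1/2$, and for $s>-3/(5-2\alpha)$ if $1/2<\alpha\leq1$. The sharp bilinear estimate is deduced from two Cauchy-Schwarz bounds and one pointwise inequality. No dyadic decomposition or Strichartz estimate is used.

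\section{Introduction}

We consider real-valued solutions of the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}u_t+u_{xxx}+|D_x|^{2\alpha}u+uu_x=0, & t>0,\ x\in\R,\\
u(0,x)=u_0(x), & x\in\R,\end{array}\right.
\end{equation}
where $0<\alpha\leq1$ and $|D_x|^{2\alpha}$ multiplies the Fourier transform by $|\xi|^{2\alpha}$. Such equations describe damped long waves \cite{OS}.

Without the dissipative term, (\ref{eq}) is the KdV equation. The method of Bourgain \cite{B} gives its local well-posedness in $H^s(\R)$ for $s>-3/4$, as Kenig, Ponce and Vega showed \cite{KPV}, and these solutions are global \cite{CKSTT}. Molinet and Ribaud \cite{MR1} obtained the same range for (\ref{eq}). For $\alpha=1$ they then reached $s>-1$ by building the dissipation into the Bourgain norm \cite{MR2}. The endpoint $s=-1$ is treated in \cite{MV}.

For general $\alpha$, Vento \cite{V} and, independently, Guo and Wang \cite{GW} proved global well-posedness for $s>s_\alpha$, where
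$$s_\alpha=\left\{\begin{array}{ll}-3/4 & \textrm{if }\ 0<\alpha\leq 1/2,\\ -3/(5-2\alpha) & \textrm{if }\ 1/2<\alpha\leq 1.\end{array}\right.$$
Both proofs rest on a bilinear estimate which holds exactly in this range. (For results below $s_\alpha$, which we do not discuss, see Xue \cite{X}.) In \cite{V} the estimate is proved on eleven regions, by means of an $L^4$ Strichartz estimate, the calculus inequalities of \cite{KPV} and Tao's dyadic block estimates \cite{T}. In \cite{GW} the block estimates are summed case by case. Both papers then follow the linear theory and the iteration scheme of \cite{MR2}.

The proof given here needs none of these tools. Let $\xi_1+\xi_2+\xi_3=0$ be the interacting frequencies, let $N$ be the size of the largest, and let $d$ be the smallest of the six numbers $|\xi_j|$, $|\xi_i-\xi_j|$. Up to small powers, dispersion controls the weight $(Nd)^{1/2}$ and dissipation controls the weight $N^\alpha d^{-1/2}$. After the resonance identity has been used, the weight we need is bounded pointwise by geometric means of these two. As $N$ and $d$ are symmetric in the frequencies, it does not matter which modulation is the largest.

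The argument also gives the estimate with a time exponent $b<1/2$. We can therefore use sharp time cutoffs and write the Duhamel operator as a Fourier multiplier, which shortens the rest of the proof.

\subsection{Notations}

We write $A\lesssim B$ for $A\leq CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. We set $\jb{x}=1+|x|$ and $x^+=\max(0,x)$, and $\chi_E$ is the indicator function of $E$. The Fourier transform is denoted by $\F$ or by a hat. Put
$$\sigma=\tau-\xi^3,\qquad a=1+|\xi|^{2\alpha},\qquad w=|i\sigma+a|,$$
and
$$\|\varphi\|_{H^s}=\|\jb{\xi}^s\widehat\varphi\|_{L^2(\R)},\qquad
\|u\|_{X^{b,s}}=\|w^b\jb{\xi}^s\widehat u\|_{L^2(\R^2)}.$$
Since $w\sim\jb{i\sigma+|\xi|^{2\alpha}}$, the space $X^{b,s}$ is the space $X^{b,s}_\alpha$ of \cite{MR2,V}. The restrictions of its elements to $[0,T]\times\R$ form the space $X^{b,s}_T$, with the quotient norm.

For rough functions, $\partial_x(uv)$ means the limit of $\partial_x(u_kv_k)$ as $k\to\infty$, where $\widehat{u_k}=\chi_{|\xi|\leq k}\widehat u$. Proposition \ref{prop} shows that the limit exists in the spaces we use. This product is \emph{local in time}: on an open time interval it depends only on the restrictions of $u$ and $v$, and it is the usual product if these restrictions are in $L^2$.

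An \emph{$H^s$-solution on $[t_0,t_1]$} is a function $u\in\C([t_0,t_1],H^s)$ which is the restriction of an element of $X^{1/2,s}$ and satisfies the equation in the sense of distributions for $t_0<t<t_1$, with $uu_x=\frac12\partial_x(u^2)$.

\subsection{Main results}

We prove the three theorems of \cite{V}. Throughout, $0<\alpha\leq1$.

\begin{theorem}\label{thbil}
If $s>s_\alpha$, there are $\nu,\delta>0$ such that
\begin{equation}\label{bil}
\|\partial_x(uv)\|_{X^{-1/2+\delta,s}}\lesssim T^\nu\|u\|_{X^{1/2,s}}\|v\|_{X^{1/2,s}}
\end{equation}
whenever $T>0$ and $u,v\in X^{1/2,s}$ vanish for $|t|>T$.
\end{theorem}

\begin{theorem}\label{opt}
If $s\leq s_\alpha$, then (\ref{bil}) is false for every choice of $\nu,\delta,T>0$ and of the implicit constant.
\end{theorem}

The main result is the following.

\begin{theorem}\label{main}
Let $s>s_\alpha$ and $T>0$. For each real-valued $u_0\in H^s(\R)$, problem (\ref{eq}) has exactly one solution in
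$$Z_T=\C([0,T],H^s(\R))\cap X^{1/2,s}_T.$$
This solution lies in $\C((0,T],H^\infty(\R))$, and $u_0\mapsto u$ is a smooth map from $H^s(\R)$ to $Z_T$.
\end{theorem}

\begin{remark}\rm
What is new is the pointwise comparison in Section \ref{sec-bil} and the shorter route to Theorem \ref{main} that it allows. The other ingredients are known in some form, although we prove them all. The use of the resonance identity is due to Bourgain \cite{B}. Lemma \ref{cs}(a) is Gr\"unrock's bilinear Airy estimate \cite{G}, proved here by the Cauchy-Schwarz method of \cite{KPV}. Lemma \ref{cs}(b) is a form of Young's inequality, and Lemma \ref{cut} is a standard time localization estimate (compare \cite{GTV}). The operator $P$ below appears in \cite{MV}. Globalization by smoothing and $L^2$ decay comes from \cite{MR1,MR2}, and the weights (\ref{omega}) are a variant of the two-norm argument of \cite{MR2}. The example in Section \ref{sec-opt} is a time-localized version of the one in \cite{GW}, which follows \cite{KPV}.
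\end{remark}

Section \ref{sec-pre} contains the linear estimates and the two Cauchy-Schwarz bounds. We prove Theorem \ref{thbil} in Section \ref{sec-bil} and Theorem \ref{main} in Section \ref{sec-main}. Section \ref{sec-opt}, which is not needed for either, gives Theorem \ref{opt}.

\section{Preliminaries}\label{sec-pre}

\subsection{Linear estimates}\label{subsec-lin}

Adding $u$ to both sides, we write the equation as
$$Pu=u-\tfrac12\partial_x(u^2),\qquad P=\partial_t+\partial_x^3+|D_x|^{2\alpha}+1.$$
The symbol $i\sigma+a$ of $P$ has modulus $w\geq1$. Define
$$\widehat{Gf}=\frac{\widehat f}{i\sigma+a},\qquad \F_x(S(t)\varphi)=e^{it\xi^3-|t|a}\,\widehat\varphi,$$
so that $PGf=f$, and $PS\varphi=0$ for $t>0$. Let $Y^s$ be the intersection of $X^{1/2,s}$ with the space $\C_b(\R,H^s)$ of bounded continuous functions.

The estimates of this subsection are proved for each fixed $\xi$. They therefore hold, with the same constants, if $\jb{\xi}^s$ is replaced by another weight.

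\begin{lemma}\label{lin}
Let $s\in\R$ and $0<b<1/2$.
\begin{enumerate}
\item[(a)] $\|S\varphi\|_{Y^s}\lesssim\|\varphi\|_{H^s}$ and $\|Gf\|_{Y^s}\lesssim\|f\|_{X^{-b,s}}$.
\item[(b)] If $z\in\C([t_0,t_1],H^s)$ and $Pz=0$ on $(t_0,t_1)$, then $z(t)=S(t-t_0)z(t_0)$.
\item[(c)] If $f\in X^{-b,s}$ vanishes for $t<0$, then $Gf(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space-time Fourier transform of $S\varphi$ is $2aw^{-2}\widehat\varphi$, and $\int a^2w^{-3}d\tau=2$. This bounds $S\varphi$ in $X^{1/2,s}$, and the bound in $\C_b(\R,H^s)$ is clear. The operator $G$ is an isometry from $X^{-b,s}$ to $X^{1-b,s}$. As $1-b>1/2$, the latter space embeds in $Y^s$ by Cauchy-Schwarz in $\tau$.

(b) We have $z\in\C^1([t_0,t_1],H^{s-3})$, and $t'\mapsto S(t-t')z(t')$ has zero derivative on $(t_0,t)$.

(c) By (b), $\|Gf(0)\|_{H^s}\leq e^{t_0}\|Gf(t_0)\|_{H^s}$ for $t_0<0$. Let $t_0\to-\infty$ and use (a).
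\end{proof}

\begin{lemma}\label{cut}
Let $s\in\R$ and $0<b<c<1/2$. For every bounded time interval $I$,
$$\|\chi_Iu\|_{X^{b,s}}\lesssim|I|^{c-b}\|u\|_{X^{c,s}}\leq|I|^{c-b}\|u\|_{X^{1/2,s}}.$$
\end{lemma}

\begin{proof}
Fix $\xi$, set $g(t)=e^{-it\xi^3}\F_xu(t,\xi)$, and normalize so that $\||i\sigma+a|^c\widehat g(\sigma)\|_{L^2_\sigma}=1$. Write $\Delta_hg=g(\cdot+h)-g$. Plancherel's theorem gives $\|g\|_{L^2}\lesssim a^{-c}$ and $\|\Delta_hg\|_{L^2}\lesssim|h|^c$. H\"older's inequality and the Sobolev embedding $H^c\subset L^{2/(1-2c)}$ give $\|\chi_Eg\|_{L^2}\lesssim|E|^c$. Since $\Delta_h\chi_I$ vanishes outside a set of measure at most $2|h|$, we get
$$\|\chi_Ig\|_{L^2}\lesssim\min(|I|,1/a)^c,\qquad\|\Delta_h(\chi_Ig)\|_{L^2}\lesssim\min(|I|,|h|)^c.$$
Hence
$$\big\||i\sigma+a|^b\widehat{\chi_Ig}\big\|_{L^2_\sigma}^2\sim a^{2b}\|\chi_Ig\|_{L^2}^2+\int_\R\frac{\|\Delta_h(\chi_Ig)\|_{L^2}^2}{|h|^{1+2b}}\,dh\lesssim|I|^{2(c-b)}.$$
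Undo the normalization and integrate in $\xi$.
\end{proof}

\subsection{Two multiplier bounds}

Let $\Gamma$ be the set of triples $(\tau_j,\xi_j)_{j=1,2,3}$ with $\sum\tau_j=\sum\xi_j=0$. Its measure $d\tau_1d\xi_1d\tau_2d\xi_2$ is invariant under permutations of the indices. We write $\sigma_j,w_j$ for the values of $\sigma,w$ at $(\tau_j,\xi_j)$. Call a function $K\geq0$ on $\Gamma$ \emph{admissible} if
$$\int_\Gamma K\prod_{j=1}^3f_j(\tau_j,\xi_j)\lesssim\prod_{j=1}^3\|f_j\|_{L^2(\R^2)}\quad\textrm{for all } f_j\geq0.$$
In the language of \cite{T}, $K$ has finite $[3;\R\times\R]$ norm. A nonnegative function bounded by a finite sum of admissible functions is admissible.

\begin{lemma}\label{cs}
For $\beta>1/2$, the following functions are admissible:
\begin{enumerate}
\item[(a)] $|\xi_1^2-\xi_2^2|^{1/2}(w_1w_2)^{-\beta}$;
\item[(b)] $\rho(\ell)\,w_1^{-\beta}$, where $0\leq\rho\in L^2(\R)$ and $\ell$ is a nonzero linear form on the plane $\xi_1+\xi_2+\xi_3=0$.
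\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Cauchy-Schwarz, $\int_\Gamma Kf_1f_2f_3\leq\|f_1\|_{L^2}\|f_2\|_{L^2}(\int_\Gamma K^2f_3^2)^{1/2}$. So it suffices to bound $\iint K^2d\tau_1d\xi_1$ uniformly in $\tau_3$ and $\xi_3\neq0$. On $\Gamma$ we have the resonance identity
\begin{equation}\label{res}
\sigma_1+\sigma_2+\sigma_3=-3\xi_1\xi_2\xi_3.
\end{equation}
For fixed $(\tau_3,\xi_3)$, the sum $\sigma_1+\sigma_2$ is thus a quadratic polynomial in $\xi_1$, so the map $(\tau_1,\xi_1)\mapsto(\sigma_1,\sigma_2)$ is at most two-to-one. Its Jacobian is $3(\xi_2^2-\xi_1^2)$. Therefore
$$\iint\frac{|\xi_1^2-\xi_2^2|}{(w_1w_2)^{2\beta}}\,d\tau_1d\xi_1\lesssim\iint\frac{d\sigma_1d\sigma_2}{\jb{\sigma_1}^{2\beta}\jb{\sigma_2}^{2\beta}}\lesssim1.$$

(b) Let $F_j=\|f_j(\cdot,\xi_j)\|_{L^2_\tau}$. By Cauchy-Schwarz in $\tau_2$ and then in $\tau_1$,
$$\iint w_1^{-\beta}f_1f_2f_3\,d\tau_1d\tau_2\lesssim F_1F_2F_3.$$
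Choose $\{i,j,k\}=\{1,2,3\}$ so that $\ell$ is not proportional to $\xi_i$. Then $(\ell,\xi_i)$ and $(\xi_j,\xi_k)$ are both coordinate systems on the plane. Integrating over it, we obtain
\[\int\rho(\ell)F_1F_2F_3\leq\Big(\int\rho(\ell)^2F_i^2\Big)^{1/2}\Big(\int F_j^2F_k^2\Big)^{1/2}\lesssim\|f_1\|_{L^2}\|f_2\|_{L^2}\|f_3\|_{L^2}.\qedhere\]
\end{proof}

\section{Bilinear estimate}\label{sec-bil}

Fix $r$ with $1/2\leq r<-s_\alpha$; in particular $r<1$. The condition $r<-s_\alpha$ is equivalent to the positivity of
\begin{equation}\label{gamma}
\gamma=\tfrac32-2r+r(\alpha-\tfrac12)^+.
\end{equation}
We set
$$\eta=\tfrac1{12}\min(\alpha,\gamma),\qquad\eps=\eta/5,\qquad b=\tfrac12-\eps,\qquad\beta=\tfrac12+\eps.$$
For $s\geq-r$ and $0<\lambda\leq1$, replacing $\jb{\xi}^s$ by
\begin{equation}\label{omega}
\omega(\xi)=\jb{\xi}^{-r}\jb{\lambda\xi}^{s+r}
\end{equation}
gives equivalent norms on all the spaces of index $s$. We call them $\lambda$-norms. The original norms correspond to $\lambda=1$. Small values of $\lambda$ will show that the existence time depends only on the $H^{-r}$ norm of the data.

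\begin{proposition}\label{prop}
For all $s\geq-r$, and in every $\lambda$-norm,
\begin{equation}\label{bilb}
\|\partial_x(uv)\|_{X^{-b,s}}\lesssim\|u\|_{X^{b,s}}\|v\|_{X^{b,s}},
\end{equation}
with a constant depending only on $\alpha$ and $r$.
\end{proposition}

On $\Gamma$ we introduce the symmetric functions
$$N=\max(1,|\xi_1|,|\xi_2|,|\xi_3|),\qquad n=\min_j|\xi_j|,\qquad d=\min\big(n,\ \min_{i<j}|\xi_i-\xi_j|\big),$$
$$W=\max_{i<j}\,(w_iw_j)^{-\beta},\qquad M_\theta=N^{\frac12+\theta(\alpha-\frac12)-2\eta}\,d^{\frac12+\eta-\theta}.$$
Note that $d\leq n\leq N$. We ignore the null set where $d=0$.

\begin{lemma}\label{family}
The function $M_\theta W$ is admissible for $0\leq\theta\leq1$.
\end{lemma}

\begin{proof}
By symmetry we may replace $W$ by $(w_1w_2)^{-\beta}$. Since $M_\theta=M_0^{1-\theta}M_1^\theta\leq M_0+M_1$, it is enough to treat $\theta=1$ and $\theta=0$.

For $\theta=1$, let $\rho(y)=|y|^{\eta-1/2}\jb{y}^{-2\eta}$. Then $\rho\in L^2(\R)$ and $M_1\lesssim N^\alpha\rho(d)$. As $|\xi_3|\leq|\xi_1|+|\xi_2|$, we have $\max(w_1,w_2)\gtrsim N^{2\alpha}$. Hence
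$$M_1(w_1w_2)^{-\beta}\lesssim\rho(d)\min(w_1,w_2)^{-\beta}\leq\sum_\ell\rho(\ell)\,(w_1^{-\beta}+w_2^{-\beta}),$$
where $\ell$ runs over the six forms $\xi_j$ and $\xi_i-\xi_j$, $i<j$. Lemma \ref{cs}(b) applies.

For $\theta=0$, note that $M_0\leq M_1$ where $N=1$. Where $N>1$, both $|\xi_1+\xi_2|$ and $|\xi_1-\xi_2|$ are at least $d$, and the larger one equals $|\xi_1|+|\xi_2|\geq N$. Thus $M_0\leq(Nd)^{1/2}\leq|\xi_1^2-\xi_2^2|^{1/2}$, and Lemma \ref{cs}(a) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By density we may assume that $\widehat u$ and $\widehat v$ vanish for large $|\xi|$. The weights $w$ and $\omega$ are even, and $\jb{\lambda\xi_3}\leq\jb{\lambda\xi_1}\jb{\lambda\xi_2}$. By duality, it therefore suffices to show that
$$K=\frac{m}{(w_1w_2w_3)^b},\qquad m=\frac{|\xi_3|\jb{\xi_1}^r\jb{\xi_2}^r}{\jb{\xi_3}^r},$$
is admissible.

The numerator satisfies
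\begin{equation}\label{m}
m\lesssim N+N^{2r}n\jb{n}^{-r}.
\end{equation}
This is clear if $n=|\xi_3|$. If, say, $n=|\xi_1|$, then $|\xi_2|\leq2|\xi_3|$ and $m\lesssim N\jb{n}^r$. This is $\lesssim N$ for $n\leq1$, and $\lesssim N^{2r}n^{1-r}$ for $n\geq1$ because $r\geq1/2$.

For the denominator, let $w_{max}=\max_jw_j$. By (\ref{res}), $w_{max}\geq\max(1,|\xi_1\xi_2\xi_3|)\geq N^2n/2$. Consequently
\begin{equation}\label{den}
(w_1w_2w_3)^{-b}\leq w_{max}^{6\eps}(w_1w_2w_3)^{-\beta}=w_{max}^{\eta-1/2}\,W\lesssim(N^2n)^{\eta-1/2}\,W.
\end{equation}
Multiplying (\ref{m}) and (\ref{den}), we find
$$K\lesssim\big(N^{2\eta}n^{\eta-\frac12}+A\big)W,\qquad A=N^{2r-1+2\eta}\,n^{\frac12+\eta}\jb{n}^{-r}.$$
The first term in the bracket is at most $M_1$, since $d\leq n$ and $4\eta\leq\alpha$. For $A$ there are two cases.

\medskip
\underline{Case $d=n$.} Let $\theta=0$ if $\alpha\leq1/2$, and $\theta=r$ otherwise. Then $\jb{n}^{-r}\leq d^{-\theta}$, so by (\ref{gamma})
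$$A\leq N^{2r-1+2\eta}\,d^{\frac12+\eta-\theta}=N^{4\eta-\gamma}M_\theta\leq M_\theta.$$

\underline{Case $d<n$.} Two frequencies differ by $d<n$, so they have the same sign. The three moduli are then $n$, $n+d$ and $2n+d$, whence $N\leq3\jb{n}$. Since $6\eta\leq\gamma/2\leq\frac34+\frac\alpha2-r$,
$$A\lesssim N^{r-\frac12+3\eta}\leq N^{\frac14+\frac\alpha2-3\eta}\leq M_{\frac12+\eta}.$$

We have shown that $K\lesssim(M_0+M_{\frac12+\eta}+M_r+M_1)W$, and Lemma \ref{family} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thbil}]
Take $r=\max(1/2,-s)$. Apply (\ref{bilb}), and then Lemma \ref{cut} with $I=[-T,T]$ and $c=b+\eps/2$. This gives (\ref{bil}) with $\delta=\nu=\eps$.
\end{proof}

\section{Proof of the main result}\label{sec-main}

Take $r=\max(1/2,-s)$, and $b,\eps$ as in Section \ref{sec-bil}. All functions are now real-valued, a property which $S$ and $G$ preserve. By Lemma \ref{lin}(a) and Proposition \ref{prop},
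$$\Phi(\varphi,v)=S\varphi+G\big(v-\tfrac12\partial_x(v^2)\big)$$
is a continuous polynomial map from $H^s\times X^{b,s}$ to $Y^s$. We shall solve
\begin{equation}\label{fix}
v=\chi_{[0,T]}\Phi(\varphi,v),\qquad v\in X^{b,s}.
\end{equation}
The next lemma and the local existence argument remain valid, with the same $r$, $b$ and constants, when $s$ is replaced by any $s'\geq s$.

\begin{lemma}\label{equiv}
\begin{enumerate}
\item[(a)] If (\ref{fix}) holds, then $v$ is an $H^s$-solution on $[0,T]$ with initial value $\varphi$.
\item[(b)] Let $0=t_0<\dots<t_k=T$, and let $u\in\C([0,T],H^s)$ be an $H^s$-solution on each $[t_{j-1},t_j]$. Then $v=\chi_{[0,T]}u$ satisfies (\ref{fix}) with $\varphi=u(0)$. In particular, $u$ is an $H^s$-solution on $[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\in X^{b,s}$ vanishes for $t<0$, then so does $v-\frac12\partial_x(v^2)$. By Lemma \ref{lin}(c),
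$$\Phi(\varphi,v)(0)=\varphi,\qquad P\Phi(\varphi,v)=v-\tfrac12\partial_x(v^2)\quad\textrm{for }t>0.$$
As the product is local in time, (a) follows. In (b), Lemma \ref{cut} on each subinterval shows that $v\in X^{b,s}$. The function $z=u-\Phi(u(0),v)$ is continuous on $[0,T]$, vanishes at $0$, and satisfies $Pz=0$ on each $(t_{j-1},t_j)$. So $z=0$ by Lemma \ref{lin}(b).
\end{proof}

\noindent\textbf{Local existence.} Lemma \ref{cut} gives a constant $C=C(\alpha,r)$ such that, in every $\lambda$-norm and for $v,v'$ in the closed unit ball of $X^{b,s}$,
\begin{align*}
\|\chi_{[0,T]}\Phi(\varphi,v)\|_{X^{b,s}}&\leq CT^{\eps/2}(\|\varphi\|_{H^s}+1),\\
\|\chi_{[0,T]}(\Phi(\varphi,v)-\Phi(\varphi,v'))\|_{X^{b,s}}&\leq CT^{\eps/2}\|v-v'\|_{X^{b,s}}.
\end{align*}
Define $T_R$ by $CT_R^{\eps/2}(R+1)=1/2$. If $\|\varphi\|_{H^s}<R$ and $T\leq T_R$, the contraction principle gives a unique solution of (\ref{fix}) in the unit ball, and its norm is at most $1/2$. By the implicit function theorem, it depends smoothly on $\varphi$.

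As $\lambda\to0$, the $\lambda$-norm of $\varphi$ tends to $\|\varphi\|_{H^{-r}}$ by dominated convergence. Choosing $\lambda$ small, we conclude:
\begin{quote}
$(*)$\ \ For every $s'\geq s$, each $\varphi\in H^{s'}$ with $\|\varphi\|_{H^{-r}}<R$ is the initial value of an $H^{s'}$-solution on $[0,T_R]$.
\end{quote}
From now on $\lambda=1$.

\medskip\noindent\textbf{Uniqueness.} Let $u_1,u_2\in Z_T$ be solutions with the same initial value. For small $T'$, the functions $\chi_{[0,T']}u_j$ lie in the unit ball of $X^{b,s}$ by Lemma \ref{cut}. They solve (\ref{fix}) for the interval $[0,T']$ by Lemma \ref{equiv}(b), so they coincide. By continuity there is a largest $t^*\leq T$ such that $u_1=u_2$ on $[0,t^*]$. The same argument, started at $t^*$, excludes $t^*<T$.

\medskip\noindent\textbf{Smoothing.} Let $u\in Z_T$ be a solution, and let $R>\sup_{[0,T]}\|u(t)\|_{H^{-r}}$. Suppose that $u(t_0)\in H^{s'}$ for some $t_0<T$ and $s'\geq s$. Apply $(*)$ successively at the times $t_0,\ t_0+T_R,\dots$ By uniqueness and Lemma \ref{equiv}(b), $u$ is an $H^{s'}$-solution on $[t_0,T]$. Now $w\geq a$ gives
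$$X^{1/2,s'}\subset L^2_tH^{s'+\alpha}_x,$$
so $u(t_1)\in H^{s'+\alpha}$ for times $t_1>t_0$ arbitrarily close to $t_0$. Starting from $t_0=0$, $s'=s$ and iterating, we get $u\in\C((0,T],H^\infty)$.

\medskip\noindent\textbf{Global existence.} For $t>0$ we may now multiply the equation by $u$ and integrate:
$$\frac{d}{dt}\|u\|_{L^2}^2=-2\||D_x|^\alpha u\|_{L^2}^2\leq0.$$
If the solution exists on $[0,t_0]$ with $t_0>0$, any continuation therefore satisfies $\|u(t)\|_{H^{-r}}\leq\|u(t_0)\|_{H^0}$ for $t\geq t_0$. By $(*)$ and Lemma \ref{equiv}(b), it extends in steps of fixed length to a solution in $Z_T$, for any $T$.

\medskip\noindent\textbf{Smooth dependence.} Fix $u_0$ and $T$, and let $u$ be the solution. Choose $R>\sup_{[0,T]}\|u(t)\|_{H^s}$ and an integer $k$ with $T'=T/k\leq T_R$. On the ball $\|\varphi\|_{H^s}<R$, the fixed point $V(\varphi)\in X^{b,s}$ for the interval $[0,T']$ is a smooth function of $\varphi$. So is the final value $E(\varphi)=\Phi(\varphi,V(\varphi))(T')\in H^s$. For $\varphi$ near $u_0$, the iterates $E^j(\varphi)$, $0\leq j<k$, stay in this ball. Hence
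$$v(\varphi)=\sum_{j=0}^{k-1}V(E^j(\varphi))(\cdot-jT')$$
is smooth near $u_0$, with values in $X^{b,s}$. By Lemma \ref{equiv}(b), the solution with initial value $\varphi$ is the restriction of $\Phi(\varphi,v(\varphi))\in Y^s$ to $[0,T]$. It is thus a smooth $Z_T$-valued function of $\varphi$, and Theorem \ref{main} is proved.\qed

\section{Proof of Theorem \ref{opt}}\label{sec-opt}

Choose $\psi\in\C_0^\infty(\R)$ supported in $[-T,T]$, with $\widehat\psi\geq0$ on $\R$ and $\widehat\psi\geq1$ on $[-20,20]$. A multiple of the self-convolution of a narrow, even, nonnegative bump function will do. In this section $N$ is a large parameter, $n=N^{(\alpha-1/2)^+}$ and $L=Nn^2\geq N^{2\alpha}$. Define
$$\widehat u(\tau,\xi)=\widehat\psi(\sigma/L)\,\chi_{|\xi-N|\leq2n},\qquad v=\overline u.$$
Both functions vanish for $|t|>T$, and $\|u\|_{X^{1/2,s}}\|v\|_{X^{1/2,s}}\lesssim N^{2s}L^2n$.

The set $Q=\{n/2\leq\xi\leq n,\ |\tau-3N^2\xi|\leq L\}$ has measure $Ln$, and $w\sim N^2n$ on $Q$. Let $(\tau,\xi)\in Q$, $|\xi_1-N|\leq n$ and $|\tau_1-\xi_1^3|\leq L$. The mean value theorem gives $|\xi_1^3-(\xi_1-\xi)^3-3N^2\xi|\leq18L$, so that $|\tau_1-\tau-(\xi_1-\xi)^3|\leq20L$. Hence, on $Q$,
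$$\widehat{uv}(\tau,\xi)\sim\iint\widehat u(\tau_1,\xi_1)\,\widehat u(\tau_1-\tau,\xi_1-\xi)\,d\tau_1d\xi_1\gtrsim Ln.$$
It follows that
$$\frac{\|\partial_x(uv)\|_{X^{-1/2+\delta,s}}}{\|u\|_{X^{1/2,s}}\|v\|_{X^{1/2,s}}}\gtrsim\frac{n^{1+s}(N^2n)^{\delta-1/2}(Ln)^{3/2}}{N^{2s}L^2n}=N^{-\gamma}(N^2n)^\delta,$$
where $\gamma$ is given by (\ref{gamma}) with $r=-s$. For $s\leq s_\alpha$ we have $\gamma\leq0$, so the ratio tends to infinity with $N$. Taking real and imaginary parts shows that (\ref{bil}) also fails for real-valued functions.\qed

\end{document}
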